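\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cU}{\mathcal U}
\newcommand{\e}{\varepsilon}

\begin{document}
\title[Stability of the periodic branch for every current]{The resistive state in a superconducting wire:\\ Stability of the periodic branch for every current}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rubinstein, Sternberg and Zumbrun showed that the normal state of a current-carrying superconducting wire undergoes a stable Hopf bifurcation, provided two cubic coefficients have positive real part. They checked these signs numerically. We prove them for every current above the eigenvalue collision and every conductivity $\sigma\ge1$, which makes their theorem unconditional on its whole range. Some restriction on $\sigma$ is necessary. At large current the bifurcation is subcritical when $\sigma$ is below a threshold near $0.52$. For $\sigma=2/5$ there are currents at which the stable bifurcating states are stationary and break the PT-symmetry.
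\end{abstract}
\maketitle

\section{Introduction}

When a current is driven through a short wire attached to normal leads, superconductivity need not set in as a steady state. If the current is large enough, the order parameter appears as an oscillation and vanishes periodically at the middle of the wire. The usual model is the Ginzburg--Landau system
\begin{equation}\label{gl}
\psi_t+i\phi\psi=\psi_{xx}+\Gamma\psi-|\psi|^2\psi,\qquad
\im(\bar\psi\psi_x)-\sigma\phi_x=I,\qquad -1<x<1,
\end{equation}
with $\psi(\pm1,t)=0$ and $\phi(0,t)=0$. Here $I$ is the applied current, $\sigma$ is the normal conductivity, and $\Gamma$ increases as the wire is cooled. The system commutes with constant rotations of $\psi$ and with the PT-symmetry $\psi^\dagger(x)=\overline{\psi(-x)}$.

The normal state $\psi=0$ loses stability at $\Gamma=\re\lambda_1$, where $\lambda_1$ is an eigenvalue of least real part of
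\[
Au=-u''-iIxu,\qquad u(\pm1)=0 .
\]
Shkalikov and Tumanov \cite[Theorem 1]{ST} proved that there is an explicit $I_c\approx12.31$ with the following properties. For $I<I_c$ the spectrum is real and simple. The first two eigenvalues collide at $I_c$, and they are non-real for all $I>I_c$.

The phase diagram for $\sigma=1$ was found by Rubinstein, Sternberg and Ma \cite{RSM}. Rubinstein, Sternberg and Zumbrun \cite{RSZ} then constructed the center manifold. For $I>I_c$ they obtained a stable periodic state and described all nearby dynamics, under the hypothesis
\begin{equation}\label{hyp}
\re\hat\chi>0,\qquad \re\tilde\chi>0
\end{equation}
on two coefficients of the reduced equation. They supported \eqref{hyp} by a numerical plot. The analogous theorem for thin films \cite{PRS} also rests on a numerically checked sign. Simulations by Kallush and Berger \cite{KB} show that the phase diagram changes qualitatively when $1/\sigma$ exceeds about $2$. We know of no proof of \eqref{hyp}. This leaves three problems.
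\begin{enumerate}
\item Does \eqref{hyp} hold for every $I>I_c$? Both ends of the range are singular. At $I_c$ the denominator of the coefficients vanishes, and for large $I$ the eigenfunctions collapse into boundary layers.
\item Does the pair born at $I_c$ remain strictly to the left of the other eigenvalues?
\item Is the stability of the PT-symmetric state a consequence of the symmetry, or of the choice $\sigma=1$?
\end{enumerate}

Theorem \ref{main} answers the first two affirmatively, for all $I>I_c$ and all $\sigma\ge1$. Theorem \ref{small} answers the third. For smaller $\sigma$ the bifurcation can be subcritical, or it can select stable stationary states without PT-symmetry. Asymmetric states of this kind have been discussed in the physics literature for a voltage-biased wire \cite{SS}.

Since the signs depend on the value of $\sigma$, a proof has to be quantitative. Ours uses a finite amount of arithmetic with the entries of three tables, all printed below. The arithmetic was done in rounded decimals, and the stated bounds allow for the rounding. All truncation, quadrature and interpolation errors are estimated, so no value of $I$ is left out.

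In Section 2 we write the coefficients in a form that is regular at $I_c$. Section 3 treats $I\le32.7\ldots$ by enclosing an invariant plane of $A$. The method there, a residual estimate combined with a spectral gap, is a standard one in validated numerics \cite{NPW}. Section 4 treats all larger currents by comparison with an Airy function on the half-line. Section 5 contains the bifurcation theorems, and Section 6 concerns phase slip centers.

\section{The cubic coefficients}

Eliminating $\phi$ from \eqref{gl} gives $\psi_t=(\Gamma-A)\psi-\mathcal N(\psi,\psi,\psi)$, where
\[
\mathcal N(a,b,c)=a\bar bc+\frac{c}{2\sigma}\int_0^x(\bar b a'-a\bar b')\,dx' .
\]
Put $[a,b]=\int_{-1}^1ab\,dx$ and $\cB(a,b,c,d)=[\mathcal N(a,b,c),d]$. The operator $A$ is symmetric for $[\cdot,\cdot]$. The form $\cB$ is symmetric in $c,d$, and it is real on PT-symmetric functions.

Let $Au=\lambda u$ with $\lambda$ simple and non-real, and let $v=u^\dagger$. Then $Av=\bar\lambda v$, $[u,v]=0$ and $[u,u]\neq0$. Define
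\[
K_{11}=\cB(u,u,u,u),\qquad K_{12}=\cB(v,v,u,u)+\cB(u,v,v,u),
\]
\[
T=\re\frac{K_{11}}{[u,u]},\qquad C=\re\frac{K_{12}}{[u,u]}.
\]
For $\Gamma=\re\lambda+\e$ and $\psi\approx\xi_1u+\xi_2v$, the cubic normal form gives
\begin{equation}\label{nf}
|\xi_1|'=(\e-T|\xi_1|^2-C|\xi_2|^2)|\xi_1|,\qquad
|\xi_2|'=(\e-T|\xi_2|^2-C|\xi_1|^2)|\xi_2| .
\end{equation}
In the notation of \cite{RSZ}, $\re\hat\chi=T-C$ and $\re\tilde\chi=T+C$. So \eqref{hyp} says that $T>|C|$.

Rescaling $u$ multiplies $T$ and $C$ by the same positive number. Changing the lower limit of the integral in $\mathcal N$ does not change them. Both are affine in $1/\sigma$. To prove $T>|C|$ for $\sigma\ge1$ it therefore suffices to treat $\sigma=1$ and $\sigma=\infty$.

For PT-symmetric $p,q$ and real $\alpha,\beta$, set
\begin{align*}
\Phi_-(p,q)&=\cB(q,p,p,p)-3\cB(p,q,p,p),\\
\Phi_+(p,q)&=\cB(q,p,p,p)+\cB(p,q,p,p)+4\cB(p,p,p,q),\\
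\Psi_\pm(p,q,\alpha,\beta)&=\beta\,\Phi_\pm(p,q)+\alpha\,\Phi_\pm(q,p).
\end{align*}
Counted with multiplicity, $\Phi_\pm$ has $c_\pm$ terms, where $c_-=4$ and $c_+=6$.

\begin{lemma}\label{null}
Let $P,Q$ be PT-symmetric, with $[P,P]=[Q,Q]=0$ and $[P,Q]>0$. Suppose that $AP=\rho P+\alpha Q$ and $AQ=\rho Q-\beta P$ with $\alpha,\beta>0$. Then, for the eigenvalues $\rho\pm i\sqrt{\alpha\beta}$, the number $T\pm C$ has the sign of $\Psi_\pm(P,Q,\alpha,\beta)$. More precisely, $T\pm C=\Psi_\pm/(2\beta[P,Q])$ for a suitable normalization of $u$.
\end{lemma}

\begin{proof}
Take $u=P+itQ$ and $v=P-itQ$ with $t^2=\alpha/\beta$. Then $[u,u]=2it[P,Q]$. Expanding the quadrilinear forms gives
$\im(K_{11}\pm K_{12})=t\,\Phi_\pm(P,Q)+t^3\Phi_\pm(Q,P)$.
\end{proof}

The collision corresponds to $\alpha=0$, where $\Psi_\pm$ has no singularity.

\section{The coefficients for moderate $I$}

Put $g=64I/\pi^4$. In this section $8\le g\le21.5$; the collision occurs at $g\approx8.09$.

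Let $f_k=\cos(k\pi x/2)$ for odd $k$ and $f_k=i\sin(k\pi x/2)$ for even $k$. This basis is orthonormal, and the PT-symmetric functions are those with real coefficients. We identify a function with its coefficients. Then $[a,b]=\langle\cJ a,b\rangle$, where $\cJ=\operatorname{diag}((-1)^{k-1})$, and
\[
\cA:=\frac4{\pi^2}A=\operatorname{diag}(k^2)+gS,\qquad
S_{kl}=\frac{kl}{(k^2-l^2)^2}\sin\frac{(l-k)\pi}2,\quad S_{kk}=0 .
\]
The matrix $S$ is bounded and skew-symmetric. With $\omega_k=0.64+(k^2-16)_+$ we use the norms
\[
\|a\|^2=\sum a_k^2,\quad \|a\|_1^2=\sum k^2a_k^2,\quad
\|a\|_\omega^2=\sum\omega_ka_k^2,\quad \|a\|_*^2=\sum a_k^2/\omega_k,
\]
and $N(a)=\max(\|a\|,\|a\|_1/2.35)$. Norms of pairs and of $2\times2$ matrices are Euclidean.

Nagy's inequality $\int|a|^4\le3^{-1/2}\|a\|^3\|a'\|$ \cite{Nagy} gives $\|a\|_{L^4}\le1.21N(a)$. A PT-symmetric function and its derivative have even modulus. Hence the integral in $\mathcal N$ is at most $\frac12(\|a'\|\|b\|+\|a\|\|b'\|)$, and on such functions
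\begin{equation}\label{Bbd}
|\cB(a,b,c,d)|\le\|a\|_{L^4}\|b\|_{L^4}\|c\|_{L^4}\|d\|_{L^4}
+\frac{1.85}{\sigma}N(a)N(b)N(c)N(d).
\end{equation}

\subsection{An approximate invariant plane}
Write $g=8+1.125t$ with $0\le t\le12$, and let $\beta=3.24+0.045t+0.0075t^2$. Table \ref{T1} defines $\rho,\alpha$ and two twelve-mode functions $p,q$ at the integers $t$. On each of the pieces $[0,3]$, $[3,6]$, $[6,9]$, $[9,12]$ we extend them by cubic interpolation. The entries come from the twelve-mode truncation of $\cA$, but their origin plays no part in the proof.

\begin{table}[ht]
\scriptsize\setlength{\tabcolsep}{3pt}
\begin{tabular}{r|rr|rrrrrrrrrrr}
$t$&$\rho$&$\alpha$&$p_2$&$p_3$&$p_4$&$p_5$&$p_6$&$p_7$&$p_8$&$p_9$&$p_{10}$&$p_{11}$&$p_{12}$\\\hline
0&2872585&-16387&1048603&317722&37482&-5152&-1086&1038&128&-287&-25&103&6\\
1&2985191&203948&1059032&351786&47209&-4989&-1442&1128&187&-317&-41&115&11\\
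2&3112406&456006&1069009&382083&56813&-4679&-1805&1207&250&-346&-58&126&17\\
3&3253701&740362&1077919&407674&65600&-4349&-2164&1277&314&-373&-75&137&23\\
4&3408158&1058082&1085067&427366&72674&-4198&-2516&1348&376&-400&-92&147&29\\
5&3574315&1410718&1089723&439777&76949&-4514&-2871&1430&434&-429&-107&159&34\\
6&3750033&1799971&1091233&443539&77207&-5670&-3251&1533&486&-461&-120&171&38\\
7&3932525&2227094&1089195&437622&72261&-8100&-3705&1672&530&-502&-130&186&41\\
8&4118588&2691995&1083623&421723&61200&-12242&-4304&1857&569&-553&-137&203&42\\
9&4305047&3192467&1075011&396526&43621&-18457&-5130&2091&607&-614&-143&225&43\\
10&4489283&3723968&1064193&363595&19731&-26960&-6278&2374&649&-689&-146&251&42\\
11&4669602&4280168&1052082&324957&-9777&-37805&-7826&2693&700&-779&-151&281&41\\
12&4845249&4853941&1039441&282604&-43961&-50910&-9837&3039&768&-880&-157&315&41
\end{tabular}

\medskip
\begin{tabular}{r|rrrrrrrrrrrr}
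$t$&$q_1$&$q_2$&$q_3$&$q_4$&$q_5$&$q_6$&$q_7$&$q_8$&$q_9$&$q_{10}$&$q_{11}$&$q_{12}$\\\hline
0&840721&-943729&-436834&-83667&675&3785&-636&-712&197&208&-74&-79\\
1&757860&-890114&-478155&-103173&-1900&4341&-519&-824&182&243&-70&-91\\
2&684442&-850470&-519989&-124749&-5252&4856&-361&-939&155&277&-65&-103\\
3&618135&-822760&-562862&-148465&-9432&5311&-165&-1054&126&313&-57&-118\\
4&557237&-805389&-606902&-174258&-14485&5685&68&-1169&86&349&-46&-132\\
5&500652&-796955&-651813&-201880&-20401&5957&333&-1282&41&386&-34&-146\\
6&447945&-796013&-696822&-230813&-27102&6110&625&-1391&-10&423&-20&-161\\
7&399270&-800963&-740757&-260265&-34411&6138&934&-1496&-65&459&-5&-176\\
8&355210&-810062&-782281&-289257&-42058&6050&1252&-1593&-124&494&11&-191\\
9&316471&-821601&-820248&-316811&-49722&5880&1570&-1683&-183&529&27&-205\\
10&283496&-834198&-854031&-342161&-57072&5681&1881&-1768&-241&562&44&-218\\
11&256233&-847002&-883660&-364889&-63838&5514&2188&-1850&-300&595&59&-233\\
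12&234181&-859669&-909667&-384901&-69812&5447&2494&-1932&-356&627&75&-247
\end{tabular}
\medskip
\caption{Entries in units of $10^{-6}$. Throughout, $p_1=1$.}\label{T1}
\end{table}

Set
\[
e=(p,q),\qquad H=\begin{pmatrix}\rho&-\beta\\ \alpha&\rho\end{pmatrix},\qquad
r=\cA e-eH=r_{\rm lo}+r_{\rm hi},
\]
where $r_{\rm lo}$ consists of the modes $k\le12$. Let $d_k=\min(k^2,16)-5.5$.

\begin{lemma}\label{cert}
For $0\le t\le12$ the following hold.
\begin{enumerate}
\item[(a)] $N(p),N(q)\le1.55$, $\|q\|\le1.35$, $\|p\|_{L^4},\|q\|_{L^4}\le1.42$ and $\|e\|_\omega\le1.67$. Also $|\alpha|\le\beta$ and $\rho+\frac12(\beta-\alpha)\le4.855$.
\item[(b)] $|[p,p]|,|[q,q]|\le3.2\cdot10^{-4}$ and $[p,q]\ge0.85$.
\item[(c)] The matrix $\Lambda=\sum_kd_k^{-1}(p_k,q_k)^{\mathsf T}(p_k,q_k)$ is negative definite.
\item[(d)] $\|r_{\rm lo}\|_*\le7.5\cdot10^{-4}$ and $\|r_{\rm hi}\|_*\le0.0032$.
\item[(e)] $\Psi_\pm(p,q,\alpha,\beta)\ge\frac12c_\pm\beta$ for $\sigma=1$ and $\sigma=\infty$.
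\end{enumerate}
\end{lemma}

\begin{proof}
We evaluate each quantity at the nodes and bound the interpolation error. The differences of Table \ref{T1} give majorants for the Taylor coefficients in $t$, valid at every point of a piece. The nonconstant coefficients of $p$ and $q$, measured by $N$, are majorized by
\[
\mathfrak a(s)=0.12s+0.011s^2+0.0006s^3 .
\]
The sums of the moduli of the coefficients of $\alpha$ and $\beta$ are majorized by $\beta_{\min}\mathfrak b(s)$. Here $\beta_{\min}$ is the minimum of $\beta$ on the piece, and
\[
\mathfrak b(s)=2.3+0.2s+0.008s^2+0.0003s^3 .
\]
On a piece with nodes $t_i$ we have $|\prod(t-t_i)|\le1$. So the error of cubic interpolation is at most the largest fourth Taylor coefficient. The Lebesgue constant is less than $1.64$.

(a) At the nodes, the four norm bounds hold with $1.5472$, $1.341$, $1.41$ and $1.62$. Between consecutive nodes, $p$ and $q$ lie within $0.00275$ of their chords in the norm $N$. The function $\rho+\frac12(\beta-\alpha)$ is at most $4.851$ at the nodes, and its second derivative is below $0.03$ in modulus. The inequality $|\alpha|\le\beta$ is immediate from the differences.

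(b) At the nodes $|[p,p]|,|[q,q]|\le3\cdot10^{-5}$. The cubic interpolant of $[p,q]$ exceeds $0.856$. The fourth Taylor coefficients are at most $2(0.12)(0.0006)+0.011^2=2.65\cdot10^{-4}$.

(c) The larger eigenvalue of $\Lambda$ is at most $-0.0089$ at $t=12$ and at most $-0.026$ at the other nodes. Since $|d_k|\ge1.5$, we have $\|\Lambda''\|\le0.125$. The claim follows because $0.0625s(1-s)<0.0089+0.0171s$ for all $s$.

(d) At the nodes $\|r_{\rm lo}\|_*\le1.5\cdot10^{-4}$. On a piece, $r_{\rm lo}$ is its cubic interpolant plus $\tilde r\prod(t-t_i)$ with $\tilde r$ quadratic. Expand $e=\sum e_js^j$ and $H=\sum H_js^j$ about the midpoint. Then $\tilde r$ consists of the modes $k\le12$ of
\[
1.125Se_3-e_3H_1-e_2H_2-e_1H_3-s(e_3H_2+e_2H_3)-(s^2+2.5)e_3H_3 .
\]
This gives $\|\tilde r\|_*\le5\cdot10^{-4}$ on all four pieces, and the first bound follows.

Next, $r_{\rm hi}/g$ consists of the modes $k>12$ of $Se$. Its $*$-norm is at most $1.45\cdot10^{-4}$ at the nodes, and that of its second derivative is below $2\cdot10^{-5}$. In these sums the remote terms are bounded by means of $|S_{kl}|\le2l/k^3$ for $k\ge2l$.

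(e) Extend coefficients by $a_0=0$ and $a_{-k}=(-1)^{k-1}a_k$, so that $a=\frac12\sum a_ke^{ik\pi x/2}$. Then
\[
\cB(a,b,c,d)=\sum_{n\ge1}(-1)^n\Big(X_n+\frac{Y_n}\sigma\Big)Z_n
+\Big(\frac{\langle a,b\rangle}2-\frac1\sigma\sum_{n\ge1}Y_{2n}\Big)[c,d],
\]
where
\[
X_n=\frac12\sum_la_{l+n}b_l,\qquad Y_n=\sum_l\frac{2l+n}{4n}a_{l+n}b_l,\qquad Z_n=\frac12\sum_lc_ld_{n-l}.
\]
These finite sums give Table \ref{T2}. It shows that the cubic interpolants of $\Psi_\pm-0.6c_\pm\beta$ are positive. By \eqref{Bbd}, the fourth Taylor coefficient of $\Psi_\pm$ is at most $c_\pm\beta_{\min}$ times the coefficient of $s^4$ in
\[
\mathfrak b(s)\big[(1.42+1.21\mathfrak a(s))^4+1.85(1.55+\mathfrak a(s))^4\big].
\]
That coefficient is less than $0.1$.
\end{proof}

\begin{table}[ht]
\scriptsize\setlength{\tabcolsep}{3.5pt}
\begin{tabular}{l|rrrrrrrrrrrrr}
$t$&0&1&2&3&4&5&6&7&8&9&10&11&12\\\hline
$\Psi_-/\beta$, $\sigma=1$&2.83&2.88&2.95&3.04&3.16&3.30&3.49&3.70&3.92&4.18&4.46&4.76&5.06\\
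$\Psi_+/\beta$, $\sigma=1$&8.88&8.15&7.38&6.61&5.87&5.21&4.64&4.20&3.93&3.84&3.89&4.07&4.34\\
$\Psi_-/\beta$, $\sigma=\infty$&5.94&6.15&6.39&6.68&7.00&7.35&7.74&8.15&8.58&9.04&9.52&10.04&10.60\\
$\Psi_+/\beta$, $\sigma=\infty$&10.46&10.06&9.62&9.19&8.78&8.43&8.14&7.97&7.92&8.03&8.29&8.69&9.23
\end{tabular}
\medskip
\caption{Values at the nodes, each to within $0.04$.}\label{T2}
\end{table}

\subsection{The exact invariant plane}

\begin{proposition}\label{mod}
For $8\le g\le21.5$, the operator $\cA$ has exactly two eigenvalues, counted with algebraic multiplicity, of real part at most $4.86$. All the others have real part at least $5.1$. If $I>I_c$, these two are non-real, and $T>|C|$ for every $\sigma\ge1$.
\end{proposition}

\begin{proof}
\emph{Step 1: coercivity.} Let $W=\{h\in H^1_0:[h,p]=[h,q]=0\}$. The form $\sum d_kh_k^2$ has exactly two negative squares. By (c) it is negative definite on the span of $((-1)^{k-1}p_k/d_k)$ and $((-1)^{k-1}q_k/d_k)$. The orthogonal complement of that span for this form is $W$. Hence on $W$ we have $\sum d_kh_k^2\ge0$, and so
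\begin{equation}\label{coer}
\cE(h):=\|h\|_1^2-4.86\|h\|^2\ge\|h\|_\omega^2,\qquad \cE(h)\ge0.64N(h)^2 .
\end{equation}

\emph{Step 2: the plane.} Let $Z$ be a real $2\times2$ matrix with $\|Z\|\le0.0015$. By (a), the symmetric part of $H+Z$ is at most $4.86$. Since $S$ is skew, \eqref{coer} and the Lax--Milgram lemma give a unique $h=(h_1,h_2)\in W^2$ for which the defect
\[
\cA(e+h)-(e+h)(H+Z)=\cA h-h(H+Z)+r-eZ
\]
is orthogonal to $W$. Testing with $h$, and using $\|e\|\le2.056$, we find
\[
\cE(h)^{1/2}\le\|eZ-r\|_*\le\big((2.57\|Z\|+\|r_{\rm lo}\|_*)^2+\|r_{\rm hi}\|_*^2\big)^{1/2}\le0.00561 .
\]

Let $G=[e,e]$. By (b), its inverse has operator norm at most $1.177$. The defect lies in the span of $\cJ p$ and $\cJ q$, so it vanishes if its bracket with $e$ does. By the symmetry of $\cA$, this condition reads
\[
Z=G^{-1}\big([e,r_{\rm lo}]+[r,h]\big).
\]
The right side is continuous in $Z$. Its norm is at most $1.177(1.67\cdot0.00075+0.0033\cdot0.00561)<0.0015$. Brouwer's theorem gives a solution. Thus $e+h$ spans an invariant plane $V$, on which the eigenvalues have real part at most $4.86$. Moreover
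\[
N(h_1)^2+N(h_2)^2\le0.00702^2 .
\]

\emph{Step 3: the rest of the spectrum.} The bracket is nondegenerate on $V$, so $\{f:[f,V]=0\}$ is an invariant complement. Let $f$ be an eigenfunction in it with $\|f\|=1$. Then $|[e,f]|=|[h,f]|\le0.00702$. The least singular value of $e$ is at least $(1.177\cdot2.056)^{-1}$. Therefore the component of $f$ orthogonal to $W$ has norm at most $0.017$. The real part of the eigenvalue is
\[
\|f\|_1^2\ge\sum\min(k^2,16)|f_k|^2\ge\big(0.9998\sqrt{5.5}-4\cdot0.017\big)^2>5.1 .
\]
By continuity from $g=8$, the two eigenvalues on $V$ are the first pair of \cite{ST}. They are therefore non-real for $I>I_c$.

\emph{Step 4: the signs.} By (b), adding to each member of $e+h$ a multiple of the other, of size at most $2.2\cdot10^{-4}$, produces a basis $P,Q$ of $V$ with $[P,P]=[Q,Q]=0$ and $[P,Q]>0$. It satisfies
\[
\eta:=\big(N(P-p)^2+N(Q-q)^2\big)^{1/2}\le0.0076 .
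\]
By the symmetry of $\cA$, its matrix in this basis has equal diagonal entries. The off-diagonal entries $\alpha'$ and $-\beta'$ differ from those of $H$ by less than $0.002$. So $\beta'>0$, and $\alpha'>0$ when $I>I_c$.

Replace $p,q$ by $P,Q$ one argument at a time in \eqref{Bbd}. The constant for each argument is $1.21\cdot1.43^3+1.85\cdot1.56^3/\sigma\le10.6$. Since $|\alpha|\le\beta$,
\begin{equation}\label{pert}
\frac{|\Psi_\pm(P,Q,\alpha',\beta')-\Psi_\pm(p,q,\alpha,\beta)|}{c_\pm\beta}
\le4\sqrt2\cdot10.6\,\eta+\frac{15.2\cdot0.004}{3.24}<0.48 .
\end{equation}
Now (e) and Lemma \ref{null} give $T\pm C>0$.
\end{proof}

\section{The spectrum and the coefficients for large $I$}

Let $\ell=2I^{1/3}$ and $y=I^{1/3}(x+1)$. We now assume $\ell\ge\ell_0=(21.5\pi^4/8)^{1/3}=6.3971\ldots$, that is, $g\ge21.5$. The eigenvalue problem becomes
\[
u''+zu=0,\quad z=\mu+iy,\quad u(0)=u(\ell)=0,\qquad \mu=\lambda I^{-2/3}-i\ell/2 .
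\]
Multiplying by $\bar u$ shows that $\re\mu>0$ and $-\ell<\im\mu<0$.

Let $a_1>a_2>\cdots$ be the zeros of $\Ai$. The first eigenpair on the half-line is
\[
\mu_0=|a_1|e^{-i\pi/3}=\rho_0-i\nu_0,\qquad
w(y)=\frac{e^{i\pi/6}\Ai(a_1+e^{-i\pi/6}y)}{\Ai'(a_1)},
\]
with $\rho_0=1.16905\ldots$ and $\nu_0=2.02486\ldots$.

\subsection{The leading eigenvalue}
As in \cite{ST}, we reduce to the Airy equation. For $\re z>0$ put
\[
E(z)=-e^{-2\pi i/3}\frac{\Ai(e^{-2\pi i/3}z)}{\Ai(z)} .
\]
The connection formula and the Wronskian give $E(z)+\overline{E(\bar z)}=1$ and $E'=i/(2\pi\Ai^2)$. The eigenvalue equation is $E(\mu)=E(\mu+i\ell)$.

We use the following bound from \cite[\S9.7(iv)]{DLMF}; see also \cite{Nemes}. With $\zeta=\frac23z^{3/2}$,
\[
\Ai(z)=\frac{e^{-\zeta}}{2\sqrt\pi z^{1/4}}(1+\epsilon),\qquad |\epsilon|\le\frac{5c}{72|\zeta|}.
\]
Here $c=1$ for $|\arg z|\le\pi/3$, and $c=\min(|\csc\arg\zeta|,2.65)$ for $\pi/3\le|\arg z|\le2\pi/3$. In the first quadrant it follows that
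\begin{equation}\label{Eas}
E(z)=ie^{2\zeta}\,\frac{1+\epsilon_1}{1+\epsilon_2}.
\end{equation}
If $\arg z\ge\pi/4$, then $|\epsilon_j|\le0.1/|\zeta|$. If $\arg z\le\pi/3$, then $|\epsilon_1|\le0.185/|\zeta|$ and $|\epsilon_2|\le0.07/|\zeta|$. As $\im z$ increases, $\re\zeta$ decreases and $\im\zeta$ increases.

\begin{lemma}\label{spec}
For $\ell\ge\ell_0$ exactly two eigenvalues, counted with algebraic multiplicity, have $\re\mu\le1.22$. They are $\mu=\mu_0+\delta$ and $\bar\mu-i\ell$, where
\[
|\delta|\le d:=0.0025\,e^{-2(\ell-\ell_0)} .
\]
For the first of these, $\tau:=u'(\ell)^2/u'(0)^2$ satisfies $|\tau|\le0.011$, and $\tau\to0$ as $\ell\to\infty$.
\end{lemma}

\begin{proof}
Write $E_b=E(1.22+ib)$. An eigenvalue with $\re\mu=1.22$ would give $|1-E_b|=|E_a|$, where $0<b\le a$ and $a+b=\ell$. At $b=1.8,\ 2.03,\ 2.4,\ 3.19,\ 3.99$, the real part of $2\zeta$ is
\[
0.461,\quad 0.128,\quad -0.471,\quad -1.98,\quad -3.79 .
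\]
Its imaginary part is $4.858$ at $b=2.03$ and $5.871$ at $b=2.4$. We apply \eqref{Eas} in three cases.
\begin{itemize}
\item If $b\le2.03$, then $|E_b|>1.03$ (treat $b\le1.8$ separately), while $|E_a|<0.024$.
\item If $2.03\le b\le2.4$, then $\arg E_b\in[0.05,1.26]$, so $|1-E_b|>0.049$. Again $|E_a|<0.024$.
\item If $b\ge2.4$, then $|E_b|+|E_a|<0.69+0.16<1$.
\end{itemize}
So the line $\re\mu=1.22$ contains no eigenvalue, and the number to its left is independent of $\ell$. At $\ell=\ell_0$ the line corresponds to real part $1.22(\ell_0/\pi)^2=5.058\ldots$ for $\cA$. By Proposition \ref{mod} the number is two.

Next, $E(\mu_0)=0$ and $|E'(\mu_0)|=2\pi\Ai'(a_1)^2=3.089\ldots$. On the disc $|\delta|\le d$ we have $|\Ai'/\Ai|<2$. Thus $|E'(\mu)|\ge3.05$ on the disc, and $|E(\mu)|\ge3.07d$ on its boundary.

At $z=\mu_0+i\ell_0$ we have $2\re\zeta=-4.922\ldots$, and this decreases in $\ell$ at rate at least $2.5$. So \eqref{Eas} gives $|E(\mu+i\ell)|\le3.04d$ on the disc, and Rouch\'e's theorem gives the eigenvalue. Finally $\tau=E'(\mu+i\ell)/E'(\mu)$. The bound for $\Ai$ shows that $|E'(\mu+i\ell)|\le0.033$ and that it tends to zero.
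\end{proof}

For this eigenvalue put $m=\ell/2+\im\mu\ge1.171$ and $\theta=1/(\sigma m)$. Write $\check f(y)=f(\ell-y)$, and set
\[
n_u=|u|^2,\qquad j_u=\im\bar uu',\qquad U_u=u'^2+zu^2,\qquad \cU=U_u-U_u(\ell).
\]
Then $U_u'=iu^2$. Hence $\int u^2=iB$ with $B=u'(0)^2(1-\tau)$.

\begin{lemma}\label{form}
We have $T\pm C=\im\big((K_{11}\pm K_{12})/B\big)$, where now
\[
K_{11}=\int_0^\ell\Big(n_uu^2-\frac{j_u\cU}\sigma\Big),\qquad
K_{12}=\int_0^\ell\Big(\check n_u\,\cK[u]-\frac{\check\jmath_u\cU}\sigma\Big),
\]
\[
\cK[u]=2u^2+\frac\theta{4i}\big(3U_u+(\re\mu-5z)u^2\big).
\]
\end{lemma}

\begin{proof}
Move the lower limit in $\mathcal N$ to $y=0$. One integration by parts gives $K_{11}$ and the part $\cB(v,v,u,u)$ of $K_{12}$. Since $(u'v-uv')'=-2im\,uv$, the nonlocal part of $\cB(u,v,v,u)$ is
\[
\frac\theta{4i}\int(u'v-uv')(u'\bar v-u\bar v')
=\frac\theta{4i}\int\big(u'^2\check n_u-uu'\check n_u'+u^2|v'|^2\big).
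\]
Substitute $|v'|^2=\frac12\check n_u''+\re\mu\,\check n_u$ and integrate by parts.
\end{proof}

\subsection{The half-line eigenfunction}
Let $n,j,U$ and $\cK[w]$ be formed from $w$ and $\mu_0$, and let $s=y-\nu_0$. Then $j'=-sn$, $U'=iw^2$, $U(0)=1$ and $U(\infty)=0$. Also
\[
\cK[w]=\Big(2+\theta\big(i\rho_0-\tfrac54s\big)\Big)w^2+\frac{3\theta}{4i}U,\qquad
\im\cK[w]=2\im w^2+\theta\kappa,
\]
where the last identity defines $\kappa$. Table \ref{T3} lists these functions and $\gamma=-n'/n$. Its entries can be checked from the power series of $\Ai$.

\begin{table}[ht]
\scriptsize\setlength{\tabcolsep}{3pt}
\begin{tabular}{r|rr|rrrrrr}
$y$&$w$&$w'$&$n$&$j$&$\im w^2$&$U$&$\kappa$&$\gamma$\\\hline
0&0&1&0&0&0&1&$-.750$&\\
.5&$.4752+.0359i$&$.8499+.2010i$&.2271&.0650&.0341&$.9964+.0391i$&$-.420$&$-3.62$\\
1&$.7985+.2250i$&$.3967+.5445i$&.6883&.3456&.3593&$.9154+.2504i$&.460&$-1.276$\\
1.5&$.8405+.5396i$&$-.2377+.6507i$&.9975&.6751&.9070&$.5947+.5330i$&.635&$-.303$\\
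2&$.5806+.8068i$&$-.7542+.3560i$&.9881&.8152&.9369&$.0984+.5661i$&$-.412$&.305\\
2.5&$.1538+.8550i$&$-.8748-.1757i$&.7546&.7209&.2629&$-.2174+.2787i$&$-.820$&.755\\
3&$-.2221+.6496i$&$-.5724-.6010i$&.4713&.5053&$-.2885$&$-.1878-.0126i$&.057&1.117\\
3.5&$-.3887+.3132i$&$-.0923-.6814i$&.2491&.2937&$-.2434$&$-.0347-.0807i$&.537&1.425\\
4&$-.3370+.0215i$&$.2581-.4489i$&.1141&.1457&$-.0145$&$.0261-.0253i$&.149&1.695\\
4.5&$-.1771-.1208i$&$.3369-.1257i$&.0460&.0630&.0428&$.0114+.0069i$&$-.121$&1.935\\
5&$-.0337-.1239i$&$.2169+.0846i$&.01649&.0240&.0084&$-.0017+.0043i$&$-.047$&2.16\\
5.5&$.0339-.0646i$&$.0593+.1285i$&.00532&.0082&$-.0044$&$-.0012-.0004i$&.016&2.36\\
6&$.0377-.0116i$&$-.0294+.0758i$&.00156&.0025&$-.0009$&$.0001-.0004i$&.006&2.55\\
6.5&$.0176+.0103i$&$-.0414+.0157i$&.00042&.0007&.0004&$.0001+.0000i$&$-.002$&2.73
\end{tabular}
\medskip
\caption{Values to within two units in the last place.}\label{T3}
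\end{table}

The Hadamard product for $\Ai$ gives
\[
(w'/w)'=-U/w^2=-\sum_k\big(y+e^{i\pi/6}(a_1-a_k)\big)^{-2}.
\]
Each term of the sum has argument in $(-\pi/3,0]$. Hence $n$ is log-concave, $n\le y^2$, and $j/n$ is increasing. Thus $\log n$ lies between its chords and its tangents; in particular $n\le1.072$. The sum of the moduli of the terms decreases in $y$, and at $y=1$ it is at most $|U/w^2|/\cos(\pi/6)<1.6$. Therefore
\begin{equation}\label{ric}
|(w'/w)'|\le1.6\quad\text{and}\quad|w'/w|^2\le|\mu_0+iy|+1.6\qquad\text{for }y\ge1 .
\end{equation}
The function $|w'|^2+\rho_0n$ has derivative $-2sj$ and is at most $1.86$. So $|U''|=2|ww'|\le1.73$. Comparing $U$ with its chords, and using $|U|\le n/\gamma$ for $y\ge3.5$, we get
\begin{equation}\label{Ubd}
|U|\le1.1\quad\text{for }y\ge0,\qquad |1-U|\le1.31\quad\text{for }y\ge2 .
\end{equation}

Define
\[
K^0_{11}=\int_0^\infty\Big(nw^2-\frac{jU}\sigma\Big),\qquad
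K^0_{12}=\int_0^\ell\Big(\check n\,\cK[w]-\frac{\check\jmath\,U}\sigma\Big).
\]

\begin{lemma}\label{quad}
On $(0,\infty)$ we have
\[
\int n\le2.3,\quad\int j\le1.85,\quad\int|U|\le2.42,\quad\int|\im U|\le1.06 .
\]
To within $0.004$,
\[
\int nw^2=-0.062+1.044i,\qquad\int jU=0.303+0.539i .
\]
For $\ell\ge\ell_0$ and $\sigma\in\{1,\infty\}$ we have $|K_{12}^0|\le0.8$. For $\sigma=1$ we also have $|\im K^0_{12}|\le0.19$.
\end{lemma}

\begin{proof}
We use the trapezoidal rule of step $1/2$ on $[0,6]$. For an entire function $F$, the Abel--Plana formula on a rectangle \cite[Ch.~8]{Olver} bounds the error by
\begin{equation}\label{AP}
\sum_{a\in\{0,6\}}\int_0^2\frac{|F(a+it)-F(a-it)|}{e^{4\pi t}-1}\,dt
+\frac{12}{e^{8\pi}-1}\max_{0\le y\le6}|F(y\pm2i)| .
\end{equation}
Here $\bar w$ is continued as $\overline{w(\bar y)}$.

For $y\ge0$ put $\varkappa=(|\mu_0+iy|+2)^{1/2}$ and $M=\max(|w|,|w'|/\varkappa)$. For complex $|\xi|\le2$ the differential equation gives
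\begin{equation}\label{vert}
|w(y+\xi)|\le Me^{\varkappa|\xi|},\qquad |w'(y+\xi)|\le\varkappa Me^{\varkappa|\xi|}.
\end{equation}
We have $M\le0.83$ for $y\le1$, and $M=|w|$ for $y\ge1$ by \eqref{ric}. For $y\ge4$ the right sides of \eqref{vert} decrease in $y$, because $\gamma\ge1.69$. The table then gives $Me^{2\varkappa}\le54$ for all $y\geq0$. So on the lines $\im y=\pm2$,
\[
|w|\le54,\qquad|j|\le6100,\qquad|U|\le830 .
\]
The last term of \eqref{AP} is at most $0.0013$ for $n$, $j$, $nw^2$ and $jU$. It is at most $0.011$ for the integrand of $K^0_{12}$.

For the first four integrands, at $a=0$ we use $|w(\pm it)|\le\varkappa^{-1}\sinh\varkappa t$ together with $j'=-sn$ and $U'=iw^2$. This side contributes at most $0.003$ for $n$ and $0.001$ for the other three. The side $a=6$ and the range $y>6$ together contribute less than $0.006$ for $n$ and $j$, and less than $10^{-4}$ for $nw^2$ and $jU$. The trapezoidal sums are
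\[
2.279,\qquad1.831,\qquad-0.062+1.044i,\qquad0.303+0.539i .
\]
For $|U|$ and $|\im U|$, linear interpolation of $U$ has $L^1$ error at most
$\frac1{32}\int|U''|\le\frac1{16}\sqrt{\rho_0}\int n<0.156$. The two trapezoidal sums are $2.254$ and $0.899$ to three places.

For the integrand of $K^0_{12}$, applying \eqref{vert} to $F$ and $F'$ gives
\[
|F(a+it)-F(a-it)|\le2F_a(e^{9.6t}-1),\qquad F_0=0.003,\quad F_6=0.014 .
\]
The two sides then contribute at most $0.63(F_0+F_6)<0.011$. The range $y>6$ contributes at most $0.006$. The total error is below $0.03$.

It remains to bound the trapezoidal sum for all $\ell$. Both $n$ and $j$ are unimodal, with $n\le1.072$ and $j\le0.82$. At a node $y\ge2.5$ we have $n(y-0.103)\le n(y)e^{0.103\gamma(y)}$, and the same holds for $j$. Thus the table encloses the values of $\check n$ and $\check\jmath$ at each node in an interval. Take $\sigma=1$ and add these enclosures.
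\begin{itemize}
\item For $\ell_0\le\ell\le7$ we have $\theta\in[0.67,0.86]$, and the imaginary part of the sum lies in $[-0.16,0.10]$.
\item For $\ell\ge7$ we have $\theta\in[0,0.68]$, and it lies in $[-0.14,0.12]$.
\end{itemize}
In both cases, and also for $\sigma=\infty$, the moduli of the terms add up to less than $0.75$.
\end{proof}

\subsection{Comparison with the half-line}
Write $u=wR$, normalized by $R(2)=1$.

\begin{lemma}\label{comp}
Let $\epsilon=2.25d$ and $\epsilon'=0.0168e^{-(\ell-\ell_0)}$. On $[0,\ell]$,
\[
|u^2-w^2|\le\epsilon,\qquad|n_u-n|\le\epsilon,\qquad|j_u-j|\le\epsilon' .
\]
Moreover $|U_u(\ell)|\le0.0112$ and $|B^{-1}-1|\le0.0228$.
\end{lemma}

\begin{proof}
The equations for $u$ and $w$ give
\begin{equation}\label{volt}
w^2R'=-\delta\int_0^yw^2R .
\end{equation}

For $0<y\le t\le2$, log-concavity gives $n(y)/n(t)\le1.085$. Also $n\le\min(y^2,1.072)$ gives $\int_0^2(2-t)n\,dt\le0.953$. Integrating \eqref{volt} from $y=2$, we obtain
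\[
|R-1|\le0.0055,\qquad n|R-1|\le1.04d\qquad\text{on }[0,2].
\]
Since $u'(0)=R(0)$, Lemma \ref{spec} now yields the last two assertions.

For $y\ge2$ let $\Theta=n\int_2^yn^{-1}$, so that $\Theta'=1-\gamma\Theta$. The chords of $\log n$ show that
\[
\Theta(2.5)\le0.44,\quad\Theta(3)\le0.673,\quad\Theta(3.5)\le0.726,\quad\Theta(5)\le0.53 .
\]
Since $\gamma$ increases, the differential equation gives $\Theta\le0.77$ for $y\geq2$ and $\Theta\le0.53$ for $y\ge5$.

Let $\Delta=\max_{[0,\ell]}n|R-1|$. We have $\int_0^yw^2=i(1-U)$. So by \eqref{Ubd}, for $y\ge2$ the integral in \eqref{volt} is at most $1.31+\Delta\ell$ in modulus, and
\[
n|R-1|\le d(1.31+\Delta\ell)\Theta .
\]
As $d\ell\le0.016$, it follows that $\Delta\le1.04d$ and $1.31+\Delta\ell\le1.33$. Hence $|R-1|\le0.16$ on $[0,5]$, and $n|R-1|\le0.71d$ on $[5,\ell]$.

On $[5,\ell]$ we also use the exact formula
\[
u(y)=\text{const}\cdot w(y-i\delta)\Big(1-\frac{E(\mu+i\ell)}{E(\mu+iy)}\Big).
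\]
By \eqref{Eas} and $E(z)=1-\overline{E(\bar z)}$, the quotient has modulus at most $0.003$ at $y=2$ and at most $1.09$ on $[5,\ell]$. By the differential equation and \eqref{ric}, $|w(y-i\delta)/w(y)-1|\le0.007$ on $[2,\ell]$. Thus $|R-1|\le1.13$ on $[5,\ell]$.

In both ranges $n|R-1|(2+|R-1|)\le2.25d$, which proves the first two bounds. For the third, write
\[
j_u-j=(|R|^2-1)j+n\im\bar RR' .
\]
The table and \eqref{ric} give $j/n\le1.7+1.6(\ell-\ell_0)$ on $[0,\ell]$. By \eqref{volt}, $n|R||R'|\le2.13\cdot1.33d$.
\end{proof}

\begin{proposition}\label{large}
For $\ell\ge\ell_0$ and $\sigma\ge1$ we have $T>|C|$. For each fixed $\sigma>0$, as $\ell\to\infty$ we have $T\to\im K^0_{11}$ and $C\to0$.
\end{proposition}

\begin{proof}
Take $\sigma=1$, so that $\theta\le0.854$. Since $\cU=-i\int_y^\ell u^2$ and $\int_\ell^\infty n\le0.00022$,
\[
|\cU-U|\le\epsilon(\ell-y)+0.00022 .
\]
From $j'=-sn$ we get $\int sn=0$ and $\int s^2n=\int j$. The Cauchy--Schwarz inequality and Lemma \ref{quad} then give
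\[
\int|\cK[w]|\le5.6+0.641\cdot2.42<7.16,\qquad
\int_0^\ell\check n\,\big|2+\theta(i\rho_0-\tfrac54s)\big|\le3.4 .
\]
For the second bound we used $|s+\check s-2m|\le2d$ and $\theta m=1$.

Expand the formulas of Lemma \ref{form} about $w$. The contributions to $|K_{11}-K_{11}^0|+|K_{12}-K_{12}^0|$ are as follows.
\[
\begin{array}{ll}
\text{changes in }n_u\text{ and }u^2\text{ in }K_{11}&4.6\epsilon\\
\text{change in }\cU\text{, against }j+\check\jmath&1.85\ell\epsilon+0.001\\
\text{change in }\check n_u&7.16\epsilon\\
\text{change in }u^2\text{ inside }\cK&3.4\epsilon\\
\text{change in }U_u\text{ inside }\cK&2.99\epsilon+0.017\\
\text{change in }\mu\text{ inside }\cK&0.007\\
\text{products of changes, and }y>\ell&0.007\\
\text{changes in }j_u\text{ and }\check\jmath_u&2\epsilon'\int|U|
\end{array}
\]
For the imaginary parts the last entry can be replaced by $2\epsilon'\int|\im U|$, because $j_u-j$ is real. The entries are largest at $\ell=\ell_0$. Their total is at most $0.29$, and at most $0.24$ for the imaginary parts.

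By Lemma \ref{quad}, $\im K^0_{11}\ge0.497$ and $|K^0_{11}|\le0.64$. So $|K_{11}\pm K_{12}|\le1.73$, and
\[
T\pm C\ge0.497-0.19-0.24-0.0228\cdot1.73>0 .
\]
For $\sigma=\infty$ only the local terms remain, and they change by at most $13.8\epsilon+3\epsilon^2\ell<0.08$. Thus
\[
T\pm C\ge1.04-0.8-0.08-0.0228\cdot1.93>0 .
\]

Finally, fix $\sigma>0$ and let $\ell\to\infty$. The quantities $\ell^2\epsilon$, $\ell^2\epsilon'$, $\tau$ and $R(0)-1$ tend to zero, and so do all the errors above. Also $K^0_{12}\to0$ by the exponential decay of $w$.
\end{proof}

\section{Bifurcation from the normal state}

Put $\Gamma=\re\lambda_1+\e$. The center manifold construction of \cite[Theorems 6.4 and 6.5]{RSZ} uses only the spectral gap, the symmetries and a cubic bound on the nonlinearity. It therefore applies for every $\sigma>0$. The rotations and $\dagger$ generate the group $O(2)$. We recall what is known about the reduced equation. Stability means orbital asymptotic stability in $H^1$, up to constant rotations.

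\begin{proposition}[{\cite[Propositions 6.8 and 6.11]{RSZ}, \cite[Ch.~XVII]{GSS}}]\label{known}
Suppose that $\lambda_1$ and $\bar\lambda_1$ are simple and non-real, and that all other eigenvalues have larger real part. Suppose also that $T\neq0$ and $T\ne\pm C$. Then the following hold for small $\e$.
\begin{enumerate}
\item For $\e(T+C)>0$ there is a PT-symmetric periodic solution
\begin{equation}\label{per}
\psi_p=\sqrt{\frac\e{T+C}}\,\big(e^{-i\Omega t}u+e^{i\Omega t}v\big)+O(|\e|^{3/2}),\qquad\Omega=\im\lambda_1+O(\e).
\end{equation}
It is stable if $T>|C|$ and unstable otherwise.
\item For $\e T>0$ there are two rotating waves, $e^{-i\Omega't}\Upsilon(x)$ and its image under $\dagger$, with $\Upsilon=\sqrt{\e/T}\,u+O(|\e|^{3/2})$. They are stable if $C>T>0$ and unstable otherwise.
\item Let $\sigma=1$, $T>|C|$ and $\e>0$. There is a ball about $0$ in $H^1$, independent of $\e$, such that every solution starting in it converges to $0$, to a rotating wave, or to $\psi_p$, up to rotation. The limit is $\psi_p$ except on submanifolds of codimension at least two.
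\end{enumerate}
\end{proposition}

\begin{theorem}\label{main}
Let $I>I_c$ and $\sigma\ge1$. The eigenvalues of least real part form a simple non-real conjugate pair, and
\[
\re\hat\chi=T-C>0,\qquad\re\tilde\chi=T+C>0 .
\]
Consequently, for all small $\e>0$, the normal state bifurcates supercritically to the stable PT-symmetric periodic solution \eqref{per} and to two unstable rotating waves. For $\sigma=1$, the description of the nearby dynamics in Proposition \ref{known}(3) holds for every $I>I_c$.
\end{theorem}

\begin{proof}
For $g\le21.5$ use Proposition \ref{mod}. For $g\ge21.5$ use Lemma \ref{spec} and Proposition \ref{large}. Then apply Proposition \ref{known}.
\end{proof}

\begin{theorem}\label{small}
\textup{(i)} There is $\sigma_*\in(0.51,0.53)$ with the following property. If $\sigma>\sigma_*$, then $\psi_p$ is supercritical and stable for all sufficiently large $I$. If $\sigma<\sigma_*$, then $\psi_p$ and the rotating waves are subcritical and unstable for all sufficiently large $I$.

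\textup{(ii)} Let $\sigma=2/5$. For $I$ in a neighborhood of $73\pi^4/512\approx13.89$ and small $\e>0$, the solution $\psi_p$ is unstable and the two rotating waves are stable. Their gauge-invariant quantities are stationary. Their moduli are not even, so they are not gauge equivalent to PT-symmetric states.
\end{theorem}

\begin{proof}
(i) Let $\sigma_*=\im\int jU\big/\im\int nw^2$. Lemma \ref{quad} places it in $(0.51,0.53)$. By Proposition \ref{large}, $C\to0$ and $T\to(1-\sigma_*/\sigma)\im\int nw^2$.

(ii) This current is the node $t=1$. Since $\Psi_\pm$ is affine in $1/\sigma$, Table \ref{T2} gives
\[
\Psi_-/\beta<-1.85,\qquad(\Psi_++\Psi_-)/\beta>2.9 .
\]
At this node $\|r_{\rm lo}\|_*\le1.5\cdot10^{-4}$, $\|r_{\rm hi}\|_*\le0.00133$, and $|[p,p]|,|[q,q]|\le3\cdot10^{-5}$. The proof of Proposition \ref{mod} then gives $\|Z\|\le3\cdot10^{-4}$ and $\eta\le0.0022$. It also gives $|\alpha'-\alpha|+|\beta'-\beta|\le0.001$.

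For $\sigma=2/5$, the constants $10.6$ and $15.2$ in \eqref{pert} become $21.1$ and $31.6$. So $\Psi_\pm/\beta$ changes by less than $0.28c_\pm$. Hence the exact values satisfy $\Psi_-<0<\Psi_++\Psi_-$, which means $C>T>0$. These inequalities persist for nearby $I$. Finally, $I\int x|u|^2=-\im\lambda_1\int|u|^2\ne0$, so $|u|$ is not even. Therefore $|\Upsilon|$ is not even for small $\e$.
\end{proof}

\begin{remark}
The authors of \cite{RSZ} raised the possibility of attracting states without PT-symmetry. Part (ii) provides such states for $\sigma=2/5$. Whether they exist for $\sigma=1$, far from the normal state, is not decided here. Nor do we determine the least conductivity for which $T>|C|$ at every $I>I_c$; it lies between $\sigma_*$ and $1$. The stationary regime $I<I_c$ is not treated, and the admissible size of $\e$ depends on $I$ and $\sigma$, as it does in \cite{RSZ}.
\end{remark}

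\section{Phase slip centers}

The existence of phase slip centers on the stable branch also needs no numerical input. The current $\im\bar uu'$ vanishes at $x=\pm1$. Its derivative is $-(\im\lambda_1+Ix)|u|^2$, which changes sign once, from positive to negative. So the current is positive in $(-1,1)$, and in particular $u(0)\neq0$.

Normalize $u(0)=1$. By PT-symmetry $\psi_p(0,t)$ is real, and \eqref{per} gives
\[
\psi_p(0,t)=2\sqrt{\frac\e{T+C}}\,\cos\Omega t+O(\e^{3/2}).
\]
Hence, for every $I>I_c$, every $\sigma\ge1$ and all small $\e>0$, the stable periodic state vanishes at the center of the wire at least twice in each period.

\end{document}
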